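\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\meas}{meas}
\renewcommand{\phi}{\varphi}

\title[Groups of points of abelian surfaces]{Sharp bounds for the groups of points of abelian surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $\Z/n_1\Z\times\Z/n_1n_2\Z\times\Z/n_1n_2n_3\Z\times\Z/n_1n_2n_3n_4\Z$ is the group of points of a simple abelian surface over a finite field. David, Garton, Scherr, Shankar, Smith and Thompson showed that $n_1<60n_2^{1/4}n_3^{3/2}n_4^{3/4}+1$. We prove that $n_1\le(4/\sqrt5)\,n_2^{-1/4}n_3^{1/2}n_4^{1/4}$, with the single exception of $(\Z/2\Z)^4$ (Theorem~\ref{bound}), and that the exponents and the constant are best possible (Theorem~\ref{sharp}). We then find the exact range in which these groups occur with density zero: it is $n_1n_2+n_3(\log 2n_3)^2/\sqrt{n_4}\to\infty$ (Theorem~\ref{threshold}). We also determine the order of magnitude of the density on both sides of this threshold.
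\end{abstract}

\maketitle

\section{Introduction}

The group of points of an elliptic curve over a finite field has the form $\Z/n_1\Z\times\Z/n_1n_2\Z$, and one may ask which pairs $(n_1,n_2)$ appear when the field and the curve both vary. For prime fields, Banks, Pappalardi and Shparlinski \cite{BPS} conjectured that the proportion of such pairs passes from zero to one when $n_2$ is about $(\log n_1)^2$. Chandee, David, Koukoulopoulos and Smith \cite{CDKS} proved the density zero half of the conjecture, and obtained positive density for $n_1\le n_2^{1/2}$. Koukoulopoulos \cite{Kou} obtained density one for $n_1\le n_2^{13/34-\eps}$.

This paper concerns the same question in dimension two. If $A$ is an abelian surface over $\F_q$, then $A(\F_q)$ is isomorphic to
\[
G(n_1,n_2,n_3,n_4)=\Z/n_1\Z\times\Z/n_1n_2\Z\times\Z/n_1n_2n_3\Z\times\Z/n_1n_2n_3n_4\Z
\]
for unique positive integers $n_j$. We say that a group \emph{occurs} if it is isomorphic to $A(\F_q)$ for some $q$ and some abelian surface $A$ that is simple over $\F_q$. We write $n\sim N$ for $N\le n\le 2N$. For $N_1,\dots,N_4\ge1$, let $S=S(N_1,N_2,N_3,N_4)$ be the set of quadruples with $n_j\sim N_j$ for which $G(n_1,n_2,n_3,n_4)$ occurs. Let $S^+$ be the larger set obtained by allowing all abelian surfaces.

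Starting from Rybakov's description \cite{Ryb} of the groups in an isogeny class, David, Garton, Scherr, Shankar, Smith and Thompson \cite[Theorems 1.1 and 1.2]{DGSSST} proved two results. The first is that a group which occurs satisfies
\[
n_1<60\,n_2^{1/4}n_3^{3/2}n_4^{3/4}+1.
\]
The second is that $\#S=o(N_1N_2N_3N_4)$ as $N_2N_4\to\infty$, provided that
\begin{equation}\label{oldrange}
N_1N_2^{1/4}N_3^{-1/2}N_4^{-1/4}\to\infty .
\end{equation}
We know of no later improvement of either statement, and our aim is to find the optimal form of both. The first theorem shows in particular that $S$ is eventually empty in the range \eqref{oldrange}.

\begin{thm}\label{bound}
If $G(n_1,n_2,n_3,n_4)$ occurs and is not $(\Z/2\Z)^4$, then
\[
n_1\le\frac4{\sqrt5}\cdot\frac{n_3^{1/2}n_4^{1/4}}{n_2^{1/4}}
\qquad\text{and}\qquad
n_1^2n_2\le 64\,n_3n_4 .
\]
\end{thm}

The second inequality is the stronger one when $n_2>400n_4$. The first is best possible, and we can find the best constant for each choice of $n_2$ and $n_3$.

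\begin{thm}\label{sharp}
Fix $n_2$ and $n_3$, and let $\Delta$ be the least positive nonsquare integer that is a square modulo $4n_2n_3^2$. As $(n_1,n_4)$ runs over the pairs for which $G(n_1,n_2,n_3,n_4)$ occurs,
\[
\limsup_{n_4\to\infty}\frac{n_1}{n_2^{-1/4}n_3^{1/2}n_4^{1/4}}=\frac4{\sqrt\Delta}.
\]
\end{thm}

We have $\Delta=5$ whenever $n_2$ and $n_3$ are powers of $11$. So neither the constant nor any of the three exponents in the first inequality of Theorem~\ref{bound} can be lowered.

The density zero range turns out to be much larger than \eqref{oldrange}. For example, it suffices that $N_1$ tend to infinity, however slowly.

\begin{thm}\label{threshold}
Let $(N_1,N_2,N_3,N_4)$ run through a sequence with $N_1N_2N_3N_4\to\infty$. Then $\#S=o(N_1N_2N_3N_4)$ if and only if
\[
N_1N_2+\frac{N_3(\log 2N_3)^2}{N_4^{1/2}}\to\infty .
\]
If $N_2N_4\to\infty$, the same holds for $S^+$.
\end{thm}

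The extra condition for $S^+$ cannot be dropped, because $G(1,1,n_3,1)$ is the group of the square of an elliptic curve for almost all $n_3$. The main step towards Theorem~\ref{threshold} is an estimate of the correct order, in a region that contains the whole positive density range and extends a fixed power beyond it.

\begin{thm}\label{order}
Let $\eta=1/2000$. Suppose that $N_4$ is sufficiently large, $N_1N_2\le N_4^\eta$ and $N_3\le N_4^{1/2+\eta}$. Then, with absolute implied constants,
\[
\frac{\#S}{N_1N_2N_3N_4}\asymp\frac{\lambda\log(2/\lambda)}{N_1^2N_2},
\qquad\text{where}\quad
\lambda=\min\Big\{1,\ \frac{N_4^{1/4}}{N_2^{1/4}N_3^{1/2}\log N_4}\Big\}.
\]
The same holds for $S^+$.
\end{thm}

In a smaller range we can compute the density itself.

\begin{thm}\label{density}
Fix $n_1$, $n_2$ and $\eps>0$. As $N_4\to\infty$ with $1\le N_3\le N_4^{13/94-\eps}$, the proportion of pairs $n_3\sim N_3$, $n_4\sim N_4$ for which $G(n_1,n_2,n_3,n_4)$ occurs tends to $\min\{1,4/(n_1^2n_2)\}$.
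\end{thm}

Our starting point is the one in \cite{DGSSST}, where Rybakov's congruences are used to produce an integer $k$ close to $2n_3\sqrt{n_2n_4}$, and uniform distribution modulo one then gives density zero. The new observation is that $k-2n_3\sqrt{n_2n_4}$ lies in $[0,4/(n_1^2n_2)]$. Conversely, such a $k$ and a prime in a suitable short progression are essentially enough to construct a surface. The resulting problem about primes resembles the one treated in \cite{CDKS} by the Bombieri--Vinogradov theorem. Our moduli reach the square root barrier, so we use a theorem of Bombieri, Friedlander and Iwaniec \cite{BFI} instead, together with a second moment argument in the manner of Romanoff.

Some questions remain open. We do not know whether the second inequality of Theorem~\ref{bound} is sharp, and we do not determine the order of $\#S$ in all ranges. We expect Theorem~\ref{density} to hold as long as $N_3(\log N_4)^2=o(N_4^{1/2})$, but we have not proved this.

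\section{Weil polynomials and groups of abelian surfaces}

Let $q$ be a power of the prime $p$. The characteristic polynomial of Frobenius of an abelian surface $A/\F_q$ factors as
\begin{equation}\label{weil}
f_A(T)=(T^2-t_1T+q)(T^2-t_2T+q),
\end{equation}
where $t_1,t_2\in[-2\sqrt q,2\sqrt q]$ and $t_1+t_2,\ t_1t_2\in\Z$. We need the following part of the classification of these polynomials \cite{Wat,Ruck,Xing1,Xing2}; see \cite[Section 2]{DGSSST} for the complete statements.

\begin{thm}[Honda--Tate, Waterhouse, R\"uck, Xing]\label{HT}\leavevmode
\begin{enumerate}[(a)]
\item If $A$ is simple, then either $t_1$ and $t_2$ are conjugate quadratic irrationals, or $q$ is a square, $t_1=t_2\in\{0,\pm\sqrt q\}$, and $A(\F_q)\simeq G(1,1,q+1-t_1,1)$.
\item Let $t_1,t_2\in(-2\sqrt q,2\sqrt q)$ be conjugate algebraic integers of degree two. If $q=p$ or $p\nmid t_1t_2$, then the right side of \eqref{weil} is irreducible, and it equals $f_A$ for a simple abelian surface $A/\F_q$.
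\end{enumerate}
\end{thm}

In (b), a root is nonreal and generates a field containing $t_1$ and $t_2$, so it has degree four. The local condition at $p$ in the Honda--Tate theorem is automatic when $q=p$, and $p\nmid t_1t_2$ is the ordinary case.

Throughout the paper we abbreviate
\[
b=n_1^2n_2,\qquad m=n_2n_3^2n_4,\qquad N=b^2m=\#G(n_1,n_2,n_3,n_4).
\]
Rybakov's comparison of Newton and Hodge polygons \cite[Theorem 1 and Section 3]{Ryb} takes the following form for surfaces (compare \cite[Corollary 2.4]{DGSSST}).

\begin{thm}[Rybakov]\label{ryb}
Let $A/\F_q$ be an abelian surface, and write $f_A(1-T)=T^4-c_1T^3+c_2T^2-c_3T+c_4$. If $A(\F_q)\simeq G(n_1,n_2,n_3,n_4)$, then
\begin{equation}\label{congs}
n_1\mid c_1,\qquad n_1^2n_2\mid c_2,\qquad n_1^3n_2^2n_3\mid c_3,\qquad c_4=N.
\end{equation}
Conversely, if \eqref{congs} holds and $f_A$ has no multiple roots, then $G(n_1,n_2,n_3,n_4)$ is the group of points of a surface isogenous to $A$.
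\end{thm}

As is usual when estimating $\#A(\F_q)$ (see \cite{AHL}), we work with the numbers $y_i=q+1-t_i$. The inequality $|t_i|\le2\sqrt q$ is equivalent to
\begin{equation}\label{hasse}
|\sqrt{y_i}-\sqrt q\,|\le1,
\end{equation}
and the same is true with strict inequalities.

\section{Key proposition}

All of our upper bounds come from the following statement, in which $A$ need not be simple.

\begin{prop}\label{key}
Let $A/\F_q$ be an abelian surface with $A(\F_q)\simeq G(n_1,n_2,n_3,n_4)$. There is a positive integer $k$ such that, with $D=k^2-4m$,
\begin{equation}\label{ts}
\{t_1,t_2\}=\{q+1-b(k\pm\sqrt D)/2\}
\end{equation}
and the following hold.
\begin{enumerate}[(a)]
\item $0\le k-2\sqrt m\le 4/b$, \ $b^2D\le16(\sqrt N+1)$, \ and \ $|\sqrt q-N^{1/4}|\le1$.
\item There is a divisor $g=g_2g_3$ of $k$ with $g_2^2\mid n_2$, $g_3\mid n_3$ and $q\equiv1\pmod{n_1n_2n_3/g}$.
\item $n_1^2n_2^2n_3$ divides $(t_1-2)(t_2-2)D$.
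\end{enumerate}
\end{prop}

We first simplify Rybakov's congruences. The divisibility of $y_1+y_2$ by $b$ in the next lemma is \cite[Lemma 3.2]{DGSSST}, and the valuation argument is taken from there.

\begin{lemma}\label{simplify}
The conditions \eqref{congs} hold if and only if $y_1y_2=N$ and there are integers $k$ and $v$ with
\[
y_1+y_2=bk,\qquad q-1=n_1v,\qquad n_2\mid v^2,\qquad n_2n_3\mid vk.
\]
\end{lemma}

\begin{proof}
Put $u=q-1$ and $s=y_1+y_2$. Then $f_A(1-T)=\prod_i(T^2-(y_i-u)T+y_i)$, so $c_4=y_1y_2$ and
\[
c_1=s-2u,\qquad c_2=s+u^2-us+c_4,\qquad c_3=2c_4-us.
\]
The stated conditions therefore imply \eqref{congs}. Conversely, \eqref{congs} gives $n_1^3n_2^2n_3\mid us$, and then $b\mid s+u^2$. Suppose that $\nu(u^2)<\nu(b)$, where $\nu$ is the valuation at some prime. Then $\nu(s)=2\nu(u)$, so
\[
3\nu(u)=\nu(us)\ge3\nu(n_1)+2\nu(n_2)\ge\tfrac32\nu(b),
\]
a contradiction. Hence $b\mid u^2$ and $b\mid s$, and we may take $k=s/b$ and $v=u/n_1$.
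\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Take $k$ and $v$ from Lemma~\ref{simplify}. The numbers $y_i/b$ are the roots of $T^2-kT+m$, which gives \eqref{ts}. By \eqref{hasse},
\[
b(k-2\sqrt m)=(\sqrt{y_1}-\sqrt{y_2})^2\in[0,4].
\]
Multiplying by $b(k+2\sqrt m)\le4\sqrt N+4$ gives the bound for $D$. The last part of (a) holds because $N^{1/4}$ lies between $\sqrt{y_1}$ and $\sqrt{y_2}$.

For (b), put $g=n_2n_3/\gcd(v,n_2n_3)$. Then $n_1n_2n_3/g$ divides $q-1$, and $g\mid k$ because $n_2n_3\mid vk$. Since $n_2\mid v^2$, we have $n_2\mid(n_2n_3/g)^2$, that is, $g^2\mid n_2n_3^2$. Thus $g_3=\gcd(g,n_3)$ and $g_2=g/g_3$ are as required.

For (c), we compute
\[
(t_1-2)(t_2-2)=(y_1-n_1v)(y_2-n_1v)=n_1^2\,(v^2-n_1n_2vk+n_1^2n_2^3n_3^2n_4).
\]
The last factor is congruent to $v^2$ modulo $n_2^2n_3$, and $v^2D=(vk)^2-4v^2n_2n_3^2n_4$ is divisible by $n_2^2n_3$.
\end{proof}

For the lower bounds we use a partial converse.

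\begin{lemma}\label{converse}
Let $k$ be a positive integer for which $D=k^2-4m$ is positive and not a square. Let $q\equiv1\pmod{n_1n_2n_3/g}$ be a power of $p$, where $g$ divides both $k$ and $n_3$. Define $t_1,t_2$ by \eqref{ts}. Then $G(n_1,n_2,n_3,n_4)$ occurs in each of the following cases.
\begin{enumerate}[(a)]
\item $|t_1|,|t_2|<2\sqrt q$ and $p\nmid t_1t_2$.
\item $q=p$, and for some $\kappa\in(0,1]$ we have
\[
N^{1/4}>2/\kappa,\qquad b(k-2\sqrt m)\le(2-\kappa)^2,\qquad|\sqrt p-N^{1/4}|\le\kappa/4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In case (b), the numbers $\sqrt{y_1},\sqrt{y_2}$ differ by at most $2-\kappa$ and have product $\sqrt N$. Their mean therefore lies between $N^{1/4}$ and $(\sqrt N+1)^{1/2}<N^{1/4}+\kappa/4$. Hence $|\sqrt{y_i}-\sqrt p|<1$, that is, $|t_i|<2\sqrt p$.

In both cases Theorem~\ref{HT}(b) now provides a simple surface with irreducible polynomial \eqref{weil}. The integer $v=(q-1)/n_1$ is a multiple of $n_2n_3/g$, so $n_2\mid v$ and $n_2n_3\mid vk$. Lemma~\ref{simplify} and Theorem~\ref{ryb} complete the proof.
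\end{proof}

\section{Proofs of Theorems \ref{bound} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{bound}]
The groups $G(1,1,n_3,1)$ satisfy both inequalities. By Theorem~\ref{HT}(a) we may thus assume that the $t_i$ are irrational. Then $D$ is a positive nonsquare congruent to $0$ or $1$ modulo $4$, so $D\ge5$.

The first inequality says that $25b^2\le256m$. Suppose that it fails. Then $b\ge4$, and Proposition~\ref{key}(a) gives
\[
b^2D\le16b\sqrt m+16<5b^2+16\le6b^2.
\]
So $D=5$, the integer $k\ge3$ is odd, and $256m=64k^2-320$. Squaring $5b^2-16\le16b\sqrt m$ gives $25b^2-160<256m$. Hence
\[
160<64k^2-25b^2<320 .
\]
As $5b\le8k-1$, we get $16k-1<320$, so $k\le19$. Checking the odd $k$ in this range leaves
\[
(k,b,m)=(3,4,1),\quad(9,14,19),\quad(17,27,71).
\]
In each case $\gcd(b,m)=1$, so $n_2=1$ and $b$ is a square. Thus $b=4$ and $m=1$, and the group is $(\Z/2\Z)^4$.

For the second inequality, let $\pi_i$ be a root of $T^2-t_iT+q$. Then $|t_i-2|\le2|1-\pi_i|=2\sqrt{y_i}$. Since $(t_1-2)(t_2-2)D\ne0$, parts (a) and (c) of Proposition~\ref{key} give
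\[
n_1^2n_2^2n_3\le4\sqrt N\cdot\frac{16(\sqrt N+1)}{b^2}=64m\,(1+N^{-1/2}).
\]
This says that $b\le64n_3n_4(1+N^{-1/2})$. If $b>64n_3n_4$, then $\sqrt N\ge b$ yields $b<64n_3n_4+1$, which is impossible for an integer.
\end{proof}

\begin{rmk}
The exception is genuine. Take a simple surface over $\F_5$ with $f_A=(T^2-5)^2$ and Frobenius $\pi$, chosen in its isogeny class so that $(1-\pi)/2$ is an endomorphism. This endomorphism is a unit, so $A(\F_5)=A[2]$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{sharp}]
The ratio in the theorem equals $(b/\sqrt m)^{1/2}$. If a group with $n_4>1$ occurs, then $D$ is not a square, so $D\ge\Delta$. Proposition~\ref{key}(a) then gives $b/\sqrt m\le(16/\Delta)(1+N^{-1/2})$, which proves the upper bound.

For the lower bound we construct surfaces over fields with $p^4$ elements. Put $c=n_2n_3^2$, and fix $k_0$ with $k_0^2\equiv\Delta\pmod{4c}$. Let $\ell\equiv1\pmod4$ be a prime not dividing $c$. Let $a$ be the least positive multiple of $n_2n_3$, prime to $\ell$, for which $\beta=n_2\ell^2/a^2$ satisfies
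\begin{equation}\label{beta}
\beta\,\big(\sqrt\Delta/2+c/\ell\big)<2 .
\end{equation}
Then $\beta\to4/\sqrt\Delta$ as $\ell\to\infty$. It is enough to show that, for each $\ell$, the upper limit is at least $\beta$.

Let $P(T)=T^2+2T+3$, and let $\iota^2\equiv-1\pmod\ell$. We have $P'(\iota)\not\equiv0\pmod\ell$. So, as $w$ runs over the lifts of $\iota$ modulo $\ell^2$, the numbers
\[
\frac{P(w)}{c\beta}=\Big(\frac a{n_2n_3}\Big)^2\frac{P(w)}{\ell^2}
\]
occupy $\ell$ equally spaced points modulo one. Choose $w$ so that this point is within $1/\ell$ of $k_0/(2c)$. There is then a rational number $\theta$ with $|\theta|\le c/\ell$ such that every integer $p\equiv w\pmod{\ell^2}$ satisfies
\[
P(p)/\beta=k/2+\theta\qquad\text{for some }k\equiv k_0\pmod{2c}.
\]
By Dirichlet's theorem, there are arbitrarily large primes $p$ with $p\equiv w\pmod{\ell^2}$ and $p\equiv1\pmod a$. For these we set
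\[
q=p^4,\qquad n_1=\frac{\ell(p-1)}a,\qquad n_4=\frac{k^2-\Delta}{4c}.
\]
Then $D=\Delta$ and $b=\beta(p-1)^2$. Moreover $n_1n_2n_3$ divides $\ell(p-1)$, which divides $q-1$ because $\ell\mid p^2+1$. From the identity $p^4+1=(p-1)^2P(p)+4p-2$ we see that the numbers \eqref{ts} are
\[
4p-2+\beta(p-1)^2\big(\theta\pm\sqrt\Delta/2\big).
\]
By \eqref{beta}, they are less than $2p^2$ in absolute value when $p$ is large. Their product is the value at $p$ of a fixed polynomial with rational coefficients. Its constant term $(\beta\theta-2)^2-\beta^2\Delta/4$ is nonzero, since $\Delta$ is not a square. Hence $p\nmid t_1t_2$ for large $p$, and the group occurs by Lemma~\ref{converse}(a) with $g=1$. Finally, $b/p^2\to\beta$ and $\sqrt m/p^2\to1/\beta$ as $p\to\infty$, so $(b/\sqrt m)^{1/2}\to\beta$.
\end{proof}

\section{Distribution modulo one}

We write $e(z)=e^{2\pi iz}$, and $\|z\|$ for the distance from $z$ to $\Z$. From now on, \emph{the box} is the set of quadruples with $n_j\sim N_j$, and
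\[
X=N_1N_2N_3N_4,\qquad B=N_1^2N_2,\qquad H=\frac{N_4^{1/4}}{N_2^{1/4}N_3^{1/2}},\qquad x=N_1^2N_2^{3/2}N_3N_4^{1/2}.
\]
In the box we have $b\asymp B$ and $\sqrt N\asymp x$. Also
\begin{equation}\label{sqrtx}
\sqrt x=N_1N_2N_3H=N_1(N_2N_4)^{1/2}/H .
\end{equation}

The first lemma applies to sets with many components. This will let us treat the condition on $k$ and the condition on $q$ as independent.

\begin{lemma}\label{mixing}
Let $Y,J\ge1$ and $\alpha>0$, and put $\omega=\alpha/\sqrt Y$. Let $E\subseteq[Y,2Y]$ be a union of at most $J$ intervals, and let $I$ be an arc of $\R/\Z$. Then
\[
\#\{n\in E\cap\Z:\alpha\sqrt n\in I\}=|I|\meas E+O\big(Y^{2/3}(J+\omega+J/\omega)^{1/3}\big).
\]
\end{lemma}

\begin{proof}
Put $W=J+\omega+J/\omega$. We may assume that $W\le Y$. For an integer $h\ge1$, the function $F(t)=h\alpha\sqrt t$ has $F'\asymp h\omega$ and $-F''\asymp h\omega/Y$ on $[Y,2Y]$. If $0<\delta<1/2$, the set where $\|F'\|<\delta$ therefore consists of $O(1+h\omega)$ intervals of length $O(\delta Y/(h\omega))$. The rest of $E$ consists of $O(J+h\omega)$ intervals. On each of them the sum of $e(F(n))$ is $O(1/\delta)$, by the Kusmin--Landau inequality \cite[Theorem 2.1]{GK}. Thus
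\[
\sum_{n\in E}e(F(n))\ll\frac{J+h\omega}\delta+\delta Y\Big(1+\frac1{h\omega}\Big),
\]
and this is trivially true for $\delta\ge1/2$ as well. Balancing the two terms gives the bound $O(\sqrt{hYW})$.

By the Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mon}, the count differs from $|I|\,\#(E\cap\Z)$ by $O(Y/K+\sqrt{KYW})$ for any $K\ge1$. Take $K=(Y/W)^{1/3}$, and note that $\#(E\cap\Z)=\meas E+O(J)$.
\end{proof}

Next comes a bound that holds in every box. It replaces the qualitative equidistribution result \cite[Theorem 5.6]{DGSSST}.

\begin{lemma}\label{near}
For all $Z,\delta>0$, the number of triples with $n_2\sim N_2$, $n_4\sim N_4$, $1\le n\le Z$ and $0<\|2n\sqrt{n_2n_4}\|\le\delta$ is $O(\delta^{1/15}N_2N_4Z)$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1$ and, by symmetry, that $N_2\le N_4$. Only nonsquare values of $n_2n_4$ contribute. For $j\ge1$, let $\mathcal P_j$ be the set of such pairs $(n_2,n_4)$ with $\|2j\sqrt{n_2n_4}\|\le2\delta$. A nonsquare $M$ satisfies $\|\sqrt M\|\gg1/\sqrt M$, so $\mathcal P_j$ is empty unless $1/N_4\ll j\delta$. For each $n_2$ we apply Lemma~\ref{mixing} with $Y=N_4$, $J=1$ and $N_4^{-1/2}\le\omega\le3j$. This gives
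\[
\#\mathcal P_j\ll N_2N_4\big(\delta+j^{1/3}N_4^{-1/6}\big)\ll j^{1/2}\delta^{1/6}N_2N_4 .
\]
Let $K=\delta^{-1/15}$. The sets $\mathcal P_j$ with $j\le K$ contain $O(\delta^{1/15}N_2N_4)$ pairs in all. For any other pair, the admissible values of $n$ exceed $K$ and differ from each other by more than $K$. Hence there are at most $Z/K$ of them.
\end{proof}

\begin{lemma}\label{biggcd}
Let $\Gamma\ge1$. The number of quadruples in the box for which some integer $k$ satisfies $0<k-2\sqrt m\le4/b$ and $\gcd(k,n_3)\ge\Gamma$ is $O(X(B\Gamma)^{-1/15})$.
\end{lemma}

\begin{proof}
We may assume that $B\Gamma>4$. Put $\gamma=\gcd(k,n_3)$ and $n_3=\gamma n$. Then
\[
0<k/\gamma-2n\sqrt{n_2n_4}\le4/(B\gamma)<1,
\]
so $0<\|2n\sqrt{n_2n_4}\|\le4/(B\gamma)$. By Lemma~\ref{near}, a range $\gamma\sim\Gamma'$ contributes
\[
\ll N_1\Gamma'\cdot(B\Gamma')^{-1/15}N_2N_4\,(N_3/\Gamma')=X(B\Gamma')^{-1/15}.
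\]
Now sum over $\Gamma'=2^i\Gamma$ with $i\ge0$.
\end{proof}

The last lemma of this section will remove the surfaces that are not simple. Here $\tau$ is the divisor function.

\begin{lemma}\label{squares}
Fix $n_2\sim N_2$ and $n_3\sim N_3$, and put $c=n_2n_3^2$. The number of $n_4\sim N_4$ for which some integer $k$ with $0<k-2\sqrt m\le4$ makes $k^2-4m$ a square is $O(\tau(c)N_4^{1/2}(H+H^{-1}))$.
\end{lemma}

\begin{proof}
If $k^2-4m=j^2$ with $j\ge1$, then $cn_4=a(a+j)$ for a positive integer $a$, and
\[
j\ll m^{1/4}\ll N_4^{1/2}/H,\qquad a\le\sqrt m\ll cH^2 .
\]
We can write $c=c_1c_2$ with $c_1\mid a$ and $c_2\mid a+j$. Fix this factorization and put $\gamma=\gcd(c_1,c_2)$. Then $\gamma\mid j$, and for each $j$ the integer $a$ lies in one class modulo $c/\gamma$. So the number of pairs $(j,a)$ is $\ll N_4^{1/2}(\gamma H)^{-1}(1+\gamma H^2)$.
\end{proof}

\section{Proof of Theorem \ref{order}}

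We assume the hypotheses of the theorem throughout this section. They give
\[
N_4^{-\eta}\le H\le N_4^{1/4},\qquad B\le N_4^{2\eta},\qquad\lambda\ge N_4^{-2\eta},\qquad\log x\asymp\log N_4 .
\]
We may therefore ignore any quantity that is $O(XN_4^{-5\eta})$, and we call such quantities \emph{negligible}. Note that $\lambda=\min\{1,H/\log N_4\}$, and that $\lambda<1$ forces $N_3\ge N_4^{1/3}$.

Fix $n_1,n_2,n_3$ for the moment, and put $\xi(t)=(n_1^4n_2^3n_3^2t)^{1/4}$. Then $\xi(n_4)=N^{1/4}$, and on $[N_4,2N_4]$ we have $\xi\asymp\sqrt x$ and $\xi'\asymp\sqrt x/N_4$. For $g\mid n_2n_3$ and $\sigma\in\{1/4,1\}$, put $d=n_1n_2n_3/g$ and
\[
E_g(\sigma)=\{t\in[N_4,2N_4]:|\sqrt p-\xi(t)|\le\sigma\text{ for some prime }p\equiv1\ (\mathrm{mod}\ d)\}.
\]
By \eqref{sqrtx} we have $\sqrt x/d\asymp gH$ and $x/d\gg N_4^{1/2}$.

\begin{lemma}\label{indep}
Let $E$ be $E_g(\sigma)$ or $[N_4,2N_4]$. Let $h\le N_4^{1/20}$ be a positive integer, and let $\delta>0$. The number of $n_4\in E$ for which some multiple $k$ of $h$ satisfies $0<k-2\sqrt m\le\delta$ is
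\[
\min\{1,\delta/h\}\meas E+O(N_4^{19/20}).
\]
\end{lemma}

\begin{proof}
The set $E$ is the preimage under $\xi$ of a union of intervals of length at least $1/2$. So it has $J\ll\sqrt x\le N_4^{1/2+\eta}/H$ components. Apply Lemma~\ref{mixing} with $\alpha=2n_3\sqrt{n_2}/h$. Here $\omega\asymp1/(hH^2)$, so $J+\omega+J/\omega\ll hN_4^{3/4+\eta}$, and the error term is $O(N_4^{14/15+\eta/3})$.
\end{proof}

We use three results on primes. The first is the Brun--Titchmarsh inequality. The second is the sieve bound \cite[Theorem 2.3]{HR}: uniformly in $d,j\ge1$ and $W\ge2$,
\begin{equation}\label{sieve}
\#\{1\le w\le W:\ dw+1\text{ and }d(w+j)+1\text{ are prime}\}\ll\Big(\frac{dj}{\phi(dj)}\Big)^2\frac W{(\log W)^2}.
\end{equation}
The third is a special case of \cite[Theorem 9]{BFI}, which is also stated in \cite[Section 1]{Fio}. As usual, $\psi(y;d,1)$ is the sum of the von Mangoldt function over the integers up to $y$ that are $1$ modulo $d$.

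\begin{thm}[Bombieri, Friedlander, Iwaniec]\label{BFI}
Let $C>0$. If $R\le y^{1/20}$ and $QR\le y^{3/4}$, then
\[
\sum_{r\le R}\Big|\sum_{n\le Q}\Big(\psi(y;nr,1)-\frac y{\phi(nr)}\Big)\Big|\ll_C\frac y{(\log y)^C}.
\]
\end{thm}

We will also use the elementary fact that each fixed power of $n/\phi(n)$ has bounded mean value.

\begin{lemma}\label{primes}
Let $1\le g\le1/\lambda$ be an integer. Summing over $n_1\sim N_1$, $n_2\sim N_2$ and $n_3=gn\sim N_3$, we have
\[
\sum_{n_1,n_2,n}\frac{\phi(n)}n\meas E_g(1/4)\gg\lambda X .
\]
\end{lemma}

\begin{proof}
Note that $g\le N_3$ and $d=n_1n_2n$. Put $L=gH/\log N_4$, so that $\min\{1,L\}=g\lambda$. Let $\rho(t)$ be the number of primes $p\equiv1\pmod d$ with $|\sqrt p-\xi(t)|\le1/4$. All integrals below are over $[N_4,2N_4]$. We will show that
\begin{equation}\label{moments}
\sum_{n_1,n_2,n}\int\rho\gg\frac Xg\,L
\qquad\text{and}\qquad
\sum_{n_1,n_2,n}\frac n{\phi(n)}\int\rho^2\ll\frac Xg\,(L+L^2).
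\end{equation}
Since $\rho$ vanishes outside $E_g(1/4)$, the Cauchy--Schwarz inequality then shows that the sum in the lemma is $\gg(X/g)\min\{1,L\}=\lambda X$.

For the first moment, put $M_1=\lceil N_1\rceil$, $M_2=\lceil N_2\rceil$ and $M_3=\lceil N_3/g\rceil$. Restrict $n_1,n_2,n$ to the intervals $[M_i,1.01M_i]$, $i=1,2,3$. These integers lie in the original ranges, and $\sum1/d\gg1$ over the restricted triples. Put $z=M_1^2M_2^{3/2}gM_3N_4^{1/2}\asymp x$. Then $\xi(N_4)^2\le1.05z$ and $\xi(2N_4)^2\ge1.4z$. So each prime $p\equiv1\pmod d$ in $(1.1z,1.3z]$ contributes $\gg N_4/\sqrt x$ to $\int\rho$.

To count these primes, write
\[
\sum_{n_1,n_2,n}\big(\psi(1.3z;d,1)-\psi(1.1z;d,1)\big)=\sum_{n_1,n_2,n}\frac{0.2z}{\phi(d)}+O\Big(\sum_{r\le4N_1N_2}\tau(r)|\mathcal E_r|\Big),
\]
where $\mathcal E_r$ is the error in the sum over $n$ when $n_1n_2=r$. The main term is $\gg x$. Trivially $\mathcal E_r\ll x(\log x)/r$, so $\sum\tau(r)^2|\mathcal E_r|\ll x(\log x)^5$. Since $N_1N_2\le x^{2\eta}$ and $N_1N_2N_3\le x^{1/2+2\eta}$, Theorem~\ref{BFI} gives $\sum|\mathcal E_r|\ll x(\log x)^{-6}$. By Cauchy--Schwarz, the error term is $o(x)$. The prime powers that are not prime contribute $O(x^{3/4})$, by the divisor bound. Hence there are $\gg x/\log x$ choices of $(n_1,n_2,n,p)$, and
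\[
\sum_{n_1,n_2,n}\int\rho\gg\frac{N_4\sqrt x}{\log N_4}=\frac Xg\,L .
\]

For the second moment, each pair of primes contributes $O(N_4/\sqrt x)$ to $\int\rho^2$. It contributes nothing unless the primes are $dw+1$ and $d(w+j)+1$ with $w\ll x/d$ and $0\le j\ll gH$. We use Brun--Titchmarsh for $j=0$ and \eqref{sieve} for $j\ge1$, and obtain
\[
\int\rho^2\ll\frac{N_4}{\sqrt x}\cdot\frac xd\Big(\frac d{\phi(d)}\Big)^2\Big(\frac1{\log N_4}+\frac{gH}{(\log N_4)^2}\Big)\ll N_4\Big(\frac d{\phi(d)}\Big)^2(L+L^2).
\]
Multiplying by $n/\phi(n)$ and summing proves \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{order}]
Since $S\subseteq S^+$, it suffices to bound $\#S$ from below and $\#S^+$ from above.

\emph{The lower bound.} For $g\le1/\lambda$, let $\mathcal T_g$ be the set of quadruples in the box such that $g\mid n_3$, $n_4\in E_g(1/4)$, and some integer $k$ satisfies
\[
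0<k-2\sqrt m\le1/b,\qquad\gcd(k,n_3)=g .
\]
There is at most one such $k$, so the sets $\mathcal T_g$ are disjoint. By Lemma~\ref{converse}(b) with $\kappa=1$, an element of $\mathcal T_g$ lies in $S$ unless $k^2-4m$ is a square. By Lemma~\ref{squares}, the total number of these exceptions is negligible.

Write $n_3=gn$, and detect the condition $\gcd(k,n_3)=g$ by the sum of $\mu(j)$ over $j\mid n$ with $gj\mid k$. For each $n_3$ there are at most $\tau(n_3)^2\ll N_4^\eta$ pairs $(g,j)$. By Lemma~\ref{biggcd}, the terms with $gj>N_4^{1/20}$ contribute $O(XN_4^{\eta-1/300})$ in total, which is negligible. To the other terms we apply Lemma~\ref{indep} with $h=gj$ and $\delta=1/b$, and we then complete the sum $\sum_{j\mid n}\mu(j)/j=\phi(n)/n$. Both steps cost $O(XN_4^{\eta-1/20})$. Up to a negligible error, we obtain
\[
\sum_{g\le1/\lambda}\#\mathcal T_g=\sum_{g\le1/\lambda}\ \sum_{n_1,n_2,n}\frac{\phi(n)}n\cdot\frac{\meas E_g(1/4)}{gb}.
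\]
By Lemma~\ref{primes}, the right side is $\gg(\lambda X/B)\sum_{g\le1/\lambda}1/g\gg(X/B)\lambda\log(2/\lambda)$.

\emph{The upper bound.} To each element of $S^+$ attach a surface, and the integers $q$, $k$ and $g=g_2g_3$ of Proposition~\ref{key}. If $D=0$, then $n_2n_4$ is a square, and such quadruples are negligible in number. So we may assume that $0<k-2\sqrt m\le4/b$. Lemma~\ref{indep} with $E=[N_4,2N_4]$ and $h=1$ now gives $\#S^+\ll X/B$, which is enough if $\lambda=1$.

Suppose that $\lambda<1$, so that $N_3\ge N_4^{1/3}$. By Lemma~\ref{biggcd} we may assume that $\gcd(k,n_3)<N_4^{75\eta}$. Since $g_3\mid\gcd(k,n_3)$ and $g_2^2\mid n_2$, we then have $g\le N_4^{76\eta}\le N_4^{1/20}$.

There are $O(\sqrt x)$ possible values of $q$ that are not prime. Given such a $q$ and given $g$, the relation $n_1n_2n_3\mid g(q-1)$ leaves $O(N_4^\eta)$ triples $(n_1,n_2,n_3)$. For each triple, $|\sqrt q-N^{1/4}|\le1$ leaves $O(N_4/\sqrt x)$ values of $n_4$. The total is $O(N_4^{1+77\eta})$, which is negligible.

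In the remaining cases $q$ is prime, so $n_4\in E_g(1)$. By Brun--Titchmarsh,
\[
\meas E_g(1)\ll\min\Big\{N_4,\ \frac{N_4}{\sqrt x}\cdot\frac x{\phi(d)\log N_4}\Big\}\ll N_4\min\{1,g\lambda\}\prod_{i=1}^3\frac{n_i}{\phi(n_i)}.
\]
Apply Lemma~\ref{indep} with $h=g$ and $\delta=4/b$. Then sum over $g_2$ and $g_3$, and over the triples with $g_2^2\mid n_2$ and $g_3\mid n_3$. The error terms add up to $O(XN_4^{-1/20}\log N_4)$. Since $\sum_{n\le2Z,\,a\mid n}n/\phi(n)\ll Z/\phi(a)$, the main terms add up to
\[
\ll\frac XB\sum_{g_2,g_3\ge1}\frac{\min\{1/g_3,\lambda\}}{\phi(g_2^2)\phi(g_3)}\ll\frac XB\,\lambda\log(2/\lambda).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{threshold} and \ref{density}}

\begin{proof}[Proof of Theorem \ref{threshold}]
Put $\Theta=N_1N_2+N_3(\log2N_3)^2N_4^{-1/2}$. Suppose first that $\Theta$ is bounded along a subsequence. Then $N_4\to\infty$ along it, and Theorem~\ref{order} eventually applies. We have $\lambda\gg1$: this is clear if $N_3\le N_4^{1/4}$, and otherwise it follows from $\log N_4\le4\log N_3$. Hence $\#S^+\ge\#S\gg X$ along the subsequence.

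Now suppose that $\Theta\to\infty$. We attach $q$, $k$ and $g$ to each quadruple as before, using a simple surface for the elements of $S$. By Theorem~\ref{HT}(a), only $O(\sqrt{N_3})=o(X)$ elements of $S$ have $D=0$. The elements of $S^+$ with $D=0$ have $n_2n_4$ equal to a square, so their number is $o(X)$ if $N_2N_4\to\infty$. It remains to show that there are $o(X)$ quadruples with $D>0$. For this we may pass to subsequences freely.

If $B\to\infty$, the claim is Lemma~\ref{biggcd} with $\Gamma=1$. So we assume that $N_1$ and $N_2$ are bounded. If $N_3\le N_4^{1/2+\eta}$ throughout, then $N_4\to\infty$ and $\lambda\to0$, and the claim follows from Theorem~\ref{order}.

We are left with the case $N_3>N_4^{1/2+\eta}$, in which $N_3\to\infty$ and $H\to0$. Fix $\Gamma\ge1$. By Lemma~\ref{biggcd}, all but $O(X\Gamma^{-1/15})$ of the quadruples have $g\le\sqrt{2N_2}\,\Gamma$. For these, $(g,n_1,n_2)$ lies in a fixed finite set. Write $q=1+wn_1n_2n_3/g$ with $w\in\Z$. Since $|q-1-\sqrt N|\ll\sqrt x$, the identity \eqref{sqrtx} gives
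\begin{equation}\label{w}
|w-gn_1\sqrt{n_2n_4}|\ll gH=o(1).
\end{equation}
If $N_4\to\infty$, then Lemma~\ref{mixing} with $J=1$ shows that \eqref{w} is soluble for only $o(N_4)$ values of $n_4$. If $N_4$ is bounded, then \eqref{w} eventually forces $w=gn_1\sqrt{n_2n_4}$, so that $q=1+n_1^2n_2\sqrt{n_2n_4}\,n_3$. As there are only $o(N_3)$ prime powers of size $O(N_3)$, this leaves $o(N_3)$ values of $n_3$. In either case the number of quadruples is $O(X\Gamma^{-1/15})+o(X)$, and $\Gamma$ is arbitrary.
\end{proof}

For the last proof we need a consequence of \cite[Theorem 1.3]{Kou}. We use it in the same way as it is used there for elliptic curves.

\begin{thm}[Koukoulopoulos]\label{kou}
Fix $\eps'>0$. Let $Z\ge h\ge2$, and let $Q$ be a positive integer with $Q^2\le h/Z^{1/15+\eps'}$. For all but $O(QZ/\log Z)$ pairs of positive integers $d\le Q$ and $y\le Z$, the interval $(y,y+h]$ contains a prime $p\equiv1\pmod d$.
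\end{thm}

\begin{proof}[Proof of Theorem \ref{density}]
Take $N_1=n_1$ and $N_2=n_2$, so that $x\le\sqrt N\le3x$. Lemma~\ref{indep} applies, and shows that for fixed $\delta>0$ the pairs $(n_3,n_4)$ admitting an integer $k$ with $0<k-2\sqrt m\le\delta$ have proportion $\min\{1,\delta\}+o(1)$. The pairs with $n_2n_4$ a square have proportion $o(1)$. By Proposition~\ref{key}(a), the proportion in the theorem is thus at most $\min\{1,4/b\}+o(1)$.

For the reverse inequality, fix $\kappa\in(0,1]$ and put $h=\kappa\sqrt x/4$. Call $(n_3,n_4)$ \emph{bad} if no prime $p\equiv1\pmod{n_1n_2n_3}$ satisfies $|p-\sqrt N|\le h$. We apply Theorem~\ref{kou} with $Z=3x$ and $Q=\lceil2n_1n_2N_3\rceil$. This is allowed because $x\asymp N_3N_4^{1/2}$, so that $N_3\le N_4^{13/94-\eps}$ implies $N_3^2\le x^{13/30-2\eps'}$ for some $\eps'>0$.

A bad pair gives $\gg h$ exceptional pairs $(n_1n_2n_3,y)$, one for each integer $y\in[\sqrt N-h,\sqrt N]$. Each exceptional pair arises from $O(hN_4/x)$ values of $n_4$. So there are $O(N_3N_4/\log x)$ bad pairs.

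Every other pair has a prime $p\equiv1\pmod{n_1n_2n_3}$ with $|\sqrt p-N^{1/4}|\le\kappa/4$. By Lemma~\ref{converse}(b) with $g=1$, and by Lemma~\ref{squares}, the group occurs for all but $o(N_3N_4)$ of the pairs that admit an integer $k$ with $0<k-2\sqrt m\le(2-\kappa)^2/b$. The proportion is therefore at least $\min\{1,(2-\kappa)^2/b\}+o(1)$. Letting $\kappa\to0$ completes the proof.
\end{proof}

\end{document}
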